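\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\MB}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Motivic Mirror Symmetry via Polygons of Flags]
{Motivic Mirror Symmetry for Character Stacks\\ via Polygons of Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
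We give a short proof of L. de Amorin's theorem that generic character stacks of Langlands dual semisimple groups, with one regular monodromy, have the same stringy motive. We fix an automorphism first, and describe the local systems it preserves by a polygon of flags together with gluings of its sides. The stringy motive becomes a sum over walks in the Weyl group. Each walk is weighted by an index in the root lattice times an index in the coroot lattice, and Langlands duality swaps the two factors.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Let $G$ be a connected, simply connected, semisimple complex algebraic group of rank $r$, with center $Z$ and maximal torus $T$. Fix integers $g\geq 0$ and $m\geq 1$ and a tuple $\mcC=(\mcC_1,\ldots,\mcC_m)$ of conjugacy classes of $G$. Local systems with these monodromies on a surface of genus $g$ form the character stack
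\[
\MB^\mcC(G)=\Big[\Big\{(x,y,z)\in G^{2g}\times\textstyle\prod_j\mcC_j:\ [x_1,y_1]\cdots[x_g,y_g]z_1\cdots z_m=1\Big\}\Big/(G/Z)\Big].
\]
For a subgroup $F\subset Z$, one sets $\MB^\mcC(G/F)=[\MB^\mcC(G)/F^{2g}]$, where $F^{2g}$ translates $(x,y)$. The stringy motive of a smooth Deligne--Mumford stack $\mathcal X$ with inertia stack $I\mathcal X$ is
\[
[\mathcal X]_{st}=\sum_{\mathcal Y\in\pi_0(I\mathcal X)}[\mathcal Y]\,q^{(\dim\mathcal X-\dim\mathcal Y)/2}\ \in K_0(\mathrm{Stk}_\C),
\]
where $q$ is the class of the affine line. The exponents will be integers in our case. We assume throughout that the classes $\mcC_j$ are semisimple and satisfy the following conditions.
\begin{itemize}
\item[-] They are \emph{nice}: the centralizer of some $c_j\in\mcC_j\cap T$ is the standard Levi subgroup attached to a set $I_j$ of simple roots.
\item[-] The last one is \emph{regular}: $I_m=\emptyset$.
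\item[-] The tuple is \emph{generic}: no product $c'_1\cdots c'_m$ with $c'_j\in\mcC_j\cap T$ lies in $[M,M]$ for a proper Levi subgroup $M\supset T$.
\end{itemize}
This is the genericity of \cite[\S3.1]{GKNW}. It is implied by that of \cite[\S8]{dA}, which keeps the same products out of a family of subgroups that includes every $T\cap[M,M]$.

Write ${}^L\tilde G$ for the simply connected group with the dual root system. Its center is $Z^*=\operatorname{Hom}(Z,\C^\times)$. A tuple $\mcC^\vee$ of nice classes of ${}^L\tilde G$ is \emph{dual} to $\mcC$ if the sets $I_j$ on the two sides can be chosen to correspond under $\alpha\mapsto\alpha^\vee$. Our aim is to reprove the main theorem of L.~de Amorin's paper.

\begin{thmx}[{\cite[Theorem A]{dA}}]\label{thm:A}
Let $\mcC$ and $\mcC^\vee$ be dual generic tuples of nice semisimple conjugacy classes of $G$ and ${}^L\tilde G$, with $\mcC_m$ regular. For every $g\geq0$ and every subgroup $F\subset Z$,
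\[
[\MB^\mcC(G/F)]_{st}=[\MB^{\mcC^\vee}({}^L\tilde G/(Z/F)^*)]_{st}.
\]
\end{thmx}

Identities of this kind were predicted by T.~Hausel and M.~Thaddeus \cite{HT}. For Higgs bundles in type $A$ they were proved in \cite{GWZ} and lifted to motives in \cite{LW}. On the Betti side, stringy $E$-polynomials in type $A$ were compared in \cite{dAM}. Related recent results concern abelian character varieties \cite{FGZ} and cluster varieties \cite{LL}. The only earlier proof of Theorem \ref{thm:A} that we know is the one in \cite{dA}. It extends to reductive groups the cell decomposition that A.~Mellit found for $\GL_n$ \cite{Mellit}; see also the work of T.~Su \cite{Su23,Su26} on such cells.

We deduce Theorem \ref{thm:A} from a formula. In Section \ref{sec:strategy} we define a finite set $\mcW$ of walks in the Weyl group. Each $p\in\mcW$ has an even integer $d_p$, a sublattice $Q_p$ of the root lattice $Q$, and a sublattice $Q_p^\vee$ of the coroot lattice $Q^\vee$. The two lattices are given by the same recipe, applied to the root datum of $G/F$ and to its dual.

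\begin{thmx}\label{thm:B}
Let $d=(2g-2)\dim G+\sum_j\dim\mcC_j$. Then
\[
[\MB^\mcC(G/F)]_{st}=\sum_{p}\ [Q:Q_p]\,[Q^\vee:Q_p^\vee]\ (q-1)^{d_p}\,q^{(d-d_p)/2},
\]
where $p$ runs over the walks in $\mcW$ for which both indices are finite.
\end{thmx}

The proof is shorter than that of \cite{dA} for three reasons.

First, we take fixed points before we stratify. We therefore never need a group action on a stratum, nor that the strata descend to the character stack. This removes the theory of twisted $B$-varieties and the quotients of cells in \cite[\S\S2, 8, 9]{dA}.

Second, we place a flag at each corner of a fundamental polygon of the surface. Once the flags are given, the generators can be chosen independently of one another, since each only has to carry one side to its partner. This replaces the handle and puncture computations of \cite[\S\S5, 6]{dA}. It also accounts for the fermionic shift one pair of sides at a time, in place of \cite[\S\S14, 15]{dA}.

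Third, we let $x_i$ and $y_i$ vary in $G/F$ from the start. The finite group $F^{2g}$ disappears, and with it the pairings between finite groups of \cite[\S16]{dA}.

Several ingredients are borrowed. The words, the walks and the device of solving the surface relation only up to a unipotent element come from \cite{Mellit}. The stratification by walks goes back to V.~Deodhar \cite{Deodhar}; see also \cite{Curtis}. Describing local systems by flags at vertices is familiar from \cite{FG}, and surfaces with edges labelled by relative positions are studied in \cite{FTT}. It was de Amorin who saw that the shift cancels the codimension of the fixed points, and that duality trades automorphisms for components. We use his matching of ups with downs, and the formula of Theorem \ref{thm:B} can be assembled from his last section. We do not reprove his cell decomposition of the stack itself. No result of these papers is assumed below: we use only basic facts on reductive groups, fixed loci and $K_0(\mathrm{Stk}_\C)$.

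\part{Galleries of flags}

\section{Preliminaries}

\subsection{Conventions and notations}

Let $B=TU$ be the Borel subgroup defining the simple roots, $W$ the Weyl group, $\g$ the Lie algebra of $G$, and $H=G/F$. Let $\Lambda$ and $\Lambda^\vee$ be the character and cocharacter lattices of $T/F$. The characters of $T/Z$ form $Q$, and the cocharacters of $T$ form $Q^\vee$. For $w\in W$ we have $(1-w)\Lambda\subset Q$ and $(1-w)\Lambda^\vee\subset Q^\vee$. For a simple root $\alpha$, let $e_{\pm\alpha}:\C\to G$ be the root subgroups given by a homomorphism $\SL_2\to G$ attached to $\alpha$.

The torus $T$ acts on groups and conjugacy classes by conjugation. We write $X^t$ for the fixed locus of $t\in T$ in a $T$-variety $X$, and $\dim_x$ for dimension at a point $x$. If $X$ is smooth, then so is $X^t$, and its tangent spaces are the $t$-invariants in those of $X$ \cite{Fogarty}.

If the centralizer of $c\in T$ is the Levi factor $L$ of a standard parabolic subgroup $P=LN$ with unipotent radical $N$, then by \cite[9.3]{Borel}
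\begin{equation}\label{eq:slice}
N\to cN,\quad u\mapsto ucu^{-1},\quad\text{is an isomorphism.}
\end{equation}

\subsection{Bruhat decomposition}

A \emph{flag} is a point of $G/B$. A \emph{framed flag} is a point $A$ of $G/U$, and $\bar A$ is its underlying flag. The right action of $T$ on $G/U$ commutes with the left action of $G$.

For $w\in W$, let $\Phi_w$ be the set of roots $\alpha>0$ with $w^{-1}\alpha<0$. Let $U_w\subset U$ be the subgroup with roots $\Phi_w$, and $V_w\subset U$ the subgroup with the remaining positive roots. A pair of flags has \emph{position} $w$ if it is a $G$-translate of $(B,wB)$. The stabilizer of $(B,wB)$ is $TV_w$.

For a lift $n$ of $w$ to the normalizer of $T$, we write $A\xrightarrow{n}A'$ if $(A,A')$ is a $G$-translate of $(U,nU)$. This is equivalent to $A'\xrightarrow{n^{-1}}A$. We use the Bruhat decomposition \cite[\S8.3]{Springer} in the following form.
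\begin{itemize}
\item[(B1)] Let $A=fU$. A flag $b$ such that $(\bar A,b)$ has position $w$ equals $funB$ for a unique $u\in U_w$, which depends algebraically on $(f,b)$. The only $A'$ over $b$ with $A\xrightarrow{n}A'$ is $funU$.
\item[(B2)] Let $w=s_1\cdots s_l$ be a reduced word with simple roots $\alpha_k$, and let $n=n_1\cdots n_l$ with $n_k$ lifting $s_k$. Two flags in position $w$ are joined by a unique chain of flags with successive positions $s_1,\ldots,s_l$. We have $A\xrightarrow{n}A'$ if and only if there is a chain $A\xrightarrow{n_1}\cdots\xrightarrow{n_l}A'$. The roots $s_1\cdots s_{k-1}\alpha_k$ list $\Phi_w$ without repetition.
\end{itemize}

\section{Walk stratification}\label{sec:walks}

Fix a word $s_1,\ldots,s_l$ in the simple reflections, with simple roots $\alpha_k$ and arbitrary lifts $n_k$. A \emph{gallery} is a chain
\[
U=A_0\xrightarrow{n_1}A_1\xrightarrow{n_2}\cdots\xrightarrow{n_l}A_l .
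\]
It is \emph{closed} if $A_l=\nu U$ for some $\nu\in T$, called its \emph{holonomy}. It is \emph{$t$-fixed}, for $t\in T$, if $t$ fixes every $\bar A_k$.

A \emph{walk} is a sequence $p=(p_0,\ldots,p_l)$ in $W$ with $p_0=1$ such that, putting $\gamma_k=p_{k-1}\alpha_k$, each step $k$ is of one of three kinds. The last column of the table defines a subvariety $D_p\subset\C^l$.
\[
\begin{array}{l|l|l|l}
\text{up}&\gamma_k>0&p_k=p_{k-1}s_k&a_k\in\C\\
\text{down}&\gamma_k<0&p_k=p_{k-1}s_k&a_k=0\\
\text{stay}&\gamma_k<0&p_k=p_{k-1}&a_k\in\C^\times
\end{array}
\]
The walk is \emph{closed} if $p_l=1$. Let $S_p$ be its set of stays. Given $t\in T$, we call step $k$ \emph{neutral} if $\gamma_k(t)=1$, and we let $D_p^t\subset D_p$ be the locus where $a_k=0$ at all other steps.

\begin{lema}\label{lem:walks}
There are morphisms $f_k:D_p\to G$ such that $a\mapsto(f_k(a)U)_k$ is a bijection from the disjoint union of the $D_p$, over closed walks $p$, to the set of closed galleries. Moreover, for a closed walk $p$:
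\begin{enumerate}
\item The holonomy on $D_p$ is a constant times $\prod_{k\in S_p}\gamma_k^\vee(a_k)$.
\item The gallery of $a\in D_p$ is $t$-fixed if and only if $a\in D_p^t$. In that case the elements $t_k:=p_k^{-1}(t)\in T$ satisfy $f_k^{-1}tf_k=t_k$ and $t_k=s_k(t_{k-1})$.
\item $D_p^t$ is empty unless every stay is neutral. If every stay is neutral, then $D_p^t=(\C^\times)^{S_p}\times\C^{(l_t-|S_p|)/2}$, where $l_t$ is the number of neutral steps.
\end{enumerate}
\end{lema}

\begin{proof}
We construct $f_k=u_k\nu_k$ inductively, with $u_k\in U$ and $\nu_k$ a lift of $p_k$, starting from $f_0=1$. Put $\alpha=\alpha_k$. By (B1), the choices for $A_k$ are $f_{k-1}e_\alpha(a_k)n_kU$ with $a_k\in\C$.

If $\gamma_k>0$ or $a_k=0$, let $f_k=f_{k-1}e_\alpha(a_k)n_k$ and $\nu_k=\nu_{k-1}n_k$. The step is an up or a down. Otherwise we use the identity
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
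=\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}.
\]
It allows us to take $f_k=f_{k-1}e_{-\alpha}(a_k^{-1})\alpha^\vee(a_k)\tau_k$, where $\tau_k\in T$ depends only on $n_k$. Then $\nu_k=\gamma_k^\vee(a_k)\nu_{k-1}\tau_k$, and the step is a stay. In both cases $u_{k-1}^{-1}u_k$ lies in the root subgroup of whichever of $\pm\gamma_k$ is positive, and it is trivial if $a_k=0$. The gallery is closed exactly when $p_l=1$, and its holonomy is then $\nu_l$. This gives the bijection and (1).

For (2), suppose inductively that $t$ commutes with $u_{k-1}$, so that $f_{k-1}^{-1}tf_{k-1}=t_{k-1}$. Then $t$ acts on the possible flags $\bar A_k$ by multiplying $a_k$ by $\alpha_k(t_{k-1})=\gamma_k(t)$. So $t$ fixes $\bar A_k$ if and only if $a_k=0$ or the step is neutral, and then $t$ commutes with $u_k$. The relation $t_k=s_k(t_{k-1})$ is clear at ups and downs. At a stay it holds because $\alpha_k(t_{k-1})=1$, so that $s_k$ fixes $t_{k-1}$.

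For (3), we must count the neutral ups. By (B2), an up adds $\gamma_k$ to the set $\Phi_{p_{k-1}}$ and a down removes $-\gamma_k$ from it. This set is empty at both ends of the walk, so each root is added as often as it is removed. Hence there are as many neutral ups as neutral downs.
\end{proof}

\begin{lema}\label{lem:side}
Let $a\in D_p^t$. Suppose that the letters met on the way from $A_i$ to $A_j$, forwards or backwards, form a reduced word for $w$, and let $A_i\xrightarrow{n}A_j$ be the resulting relation. Then:
\begin{enumerate}
\item $t_j=w^{-1}(t_i)$, and exactly $\dim U_w^{t_i}$ of the steps between $A_i$ and $A_j$ are neutral.
\item There is a unique $h_{ij}\in f_iU_w$ with $(A_i,A_j)=h_{ij}(U,nU)$. It depends algebraically on $a$, and $h_{ij}^{-1}th_{ij}=t_i$.
\end{enumerate}
\end{lema}

\begin{proof}
Crossing step $k$ in either direction applies $s_k$ to $t_{k-1}$ or $t_k$. The step is neutral if and only if $\alpha_k(t_{k-1})=1$, or equivalently $\alpha_k(t_k)=1$. So the neutral steps correspond to those roots of $\Phi_w$, listed as in (B2), that are trivial on $t_i$. This proves (1).

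By (B1), $A_j=f_iunU$ for a unique $u\in U_w$, and we put $h_{ij}=f_iu$. As $t$ fixes $\bar A_j$, the element $t_i$ fixes $unB$. By uniqueness it commutes with $u$.
\end{proof}

\part{Stratification of fixed loci}

\section{Strategy}\label{sec:strategy}

The commutator $[x,y]=xyx^{-1}y^{-1}$ descends to a map $H\times H\to G$. Put
\[
Y=H^{2g}\times\mcC_1\times\cdots\times\mcC_{m-1},\qquad
\mu:Y\to G,\quad \mu(x,y,z)=[x_1,y_1]\cdots[x_g,y_g]z_1\cdots z_{m-1},
\]
and let $R=\mu^{-1}(c_m^{-1})$ and $\tilde R=\mu^{-1}(c_m^{-1}U)$. Since $\mcC_m=G/T$ and $G^{2g}\to H^{2g}$ is an $F^{2g}$-torsor,
\[
\MB^\mcC(G/F)\simeq[R/(T/Z)].
\]
By \eqref{eq:slice} for $c_m^{-1}$, conjugation gives a $T$-equivariant isomorphism $U\times R\to\tilde R$. Hence
\begin{equation}\label{eq:thick}
\tilde R^t\simeq U^t\times R^t\qquad\text{for all }t\in T.
\end{equation}
In this part we parametrize $\tilde R^t$. Genericity is not needed for this.

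A \emph{type} is a tuple $(v_1,w_1,\ldots,v_g,w_g,\omega_1,\ldots,\omega_{m-1})$ of elements of $W$ in which $\omega_j$ is the shortest element of $W_{I_j}\omega_j$. Choose for each $w\in W$ a reduced word and a lift $\dot w$, with $\dot 1=1$. A type gives a list of \emph{sides}
\[
\dot v_1,\ \dot w_1,\ \dot v_1^{-1},\ \dot w_1^{-1},\ \ldots,\ \dot v_g,\ \dot w_g,\ \dot v_g^{-1},\ \dot w_g^{-1},\quad
\dot\omega_1^{-1},\ \dot\omega_1,\ \ldots,\ \dot\omega_{m-1}^{-1},\ \dot\omega_{m-1}.
\]
Factor each side into lifts of simple reflections, following the reduced word chosen for its image in $W$. Concatenating, we get a word with lifts as in Section \ref{sec:walks}. The members of a gallery at the ends of the sides are its \emph{corners}. By (B1) and (B2), a gallery is the same thing as a sequence of corner flags which starts at $B$ and whose successive positions are given by the sides.

Let $\mcW$ be the disjoint union, over all types, of the sets of closed walks. For $p\in\mcW$ put $d_p=|S_p|+(2g-2)r$. This is even, as the word has even length and $p$ has as many ups as downs. Define
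\begin{align*}
Q_p&=\sum_{k\in S_p}\Z\gamma_k+\sum_{i=1}^g\big((1-v_i)\Lambda+(1-w_i)\Lambda\big)\subset Q,\\
Q_p^\vee&=\sum_{k\in S_p}\Z\gamma_k^\vee+\sum_{i=1}^g\big((1-v_i)\Lambda^\vee+(1-w_i)\Lambda^\vee\big)\subset Q^\vee.
\end{align*}
The two lattices have the same rank, since a $W$-invariant inner product identifies their rational spans.

The first lattice is trivial on $t\in T$, written $Q_p(t)=1$, exactly when every stay is neutral and all $v_i,w_i$ fix $t$ modulo $F$. The second is the image of the map on cocharacters induced by the homomorphism
\[
\varphi_p:(T/F)^{2g}\times(\C^\times)^{S_p}\to T,\qquad
(\xi,\eta,a)\mapsto\prod_{i=1}^g\frac{\xi_i}{v_i^{-1}(\xi_i)}\,\frac{w_i^{-1}(\eta_i)}{\eta_i}\ \prod_{k\in S_p}\gamma_k^\vee(a_k)^{-1},
\]
because $(1-w^{-1})\Lambda^\vee=(1-w)\Lambda^\vee$. Each fraction is computed with any lift of $\xi_i$ or $\eta_i$ to $T$.

\begin{thm}\label{thm:fixed}
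For each $p\in\mcW$ there is a fiber $E_p$ of $\varphi_p$, possibly empty, with the following property. For every $t\in T$ there are integers $\delta(p,t)\geq0$ and a bijective morphism
\[
\bigsqcup_{p\in\mcW,\ Q_p(t)=1}E_p\times\C^{\delta(p,t)}\longrightarrow\tilde R^t,
\]
such that $\dim_\rho Y^t=2\delta(p,t)+2gr+|S_p|$ at every point $\rho$ coming from $p$.
\end{thm}

To prove this, we attach a sequence of corner flags to each $\rho\in Y$. We start at $B$ and read the factors of $\mu(\rho)$ from left to right. Each commutator adds four corners and each $z_j$ adds two. The next two sections give the rules, and find all the factors that produce given corners. In both lemmas, $t\in T$, $p\in\mcW$ and $a\in D_p^t$ are fixed. The corners belonging to the factor at hand are renumbered from $0$, and so are the $A_i$, $f_i$, $t_i$ and $h_{ij}$.

\section{Handles}

Let $b_0$ be the current flag and $(x,y)\in H^2$. There are unique flags $b_1,\ldots,b_4$ with
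\begin{equation}\label{eq:handle}
x(b_3,b_2)=(b_0,b_1),\qquad y(b_1,b_2)=(b_4,b_3),
\end{equation}
namely $b_3=x^{-1}b_0$, $b_2=y^{-1}b_3$, $b_1=xb_2$ and $b_4=yb_1$. These are the new corners. By \eqref{eq:handle}, the successive positions of $b_0,\ldots,b_4$ have the form $v,w,v^{-1},w^{-1}$. Also, $[x,y]b_4=b_0$.

\begin{lema}\label{lem:handle}
The pairs $(x,y)$ that produce the corners $\bar A_0,\ldots,\bar A_4$ are
\[
x=h_{01}\,\xi u\,h_{32}^{-1},\qquad y=h_{43}\,\eta u'\,h_{12}^{-1},\qquad \xi,\eta\in T/F,\quad (u,u')\in V_v\times V_w .
\]
\begin{enumerate}
\item We have $[x,y]A_4=A_0\cdot\dfrac{\xi}{v^{-1}(\xi)}\,\dfrac{w^{-1}(\eta)}{\eta}$.
\item The pair is fixed by $t$ if and only if $v$ and $w$ fix $t_0$ modulo $F$ and $(u,u')$ lies in $V:=V_v^{t_0}\times V_w^{t_0}$. In that case $t_0,\ldots,t_4$ agree modulo $F$.
\item In that case, the number of neutral steps on the four sides plus $2\dim V$ equals $\dim (H^2)^t-2r$.
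\end{enumerate}
\end{lema}

\begin{proof}
Both $h_{01}$ and $h_{32}$ start from the pair $(U,\dot vU)$, and both $h_{43}$ and $h_{12}$ start from $(U,\dot wU)$. So \eqref{eq:handle} says that $h_{01}^{-1}xh_{32}$ stabilizes $(B,vB)$ and that $h_{43}^{-1}yh_{12}$ stabilizes $(B,wB)$. This is the stated parametrization. Lifting $\xi$ and $\eta$ to $T$, we get
\[
yA_1=A_4\,\eta,\qquad xA_2=A_1\,v^{-1}(\xi),\qquad yA_2=A_3\,w^{-1}(\eta),\qquad xA_3=A_0\,\xi.
\]
Applying $y^{-1}$, $x^{-1}$, $y$ and $x$ to $A_4$ in turn gives (1).

By Lemma \ref{lem:side}(2), conjugation by $t$ multiplies $\xi$ by $t_0/t_3$ and $\eta$ by $t_4/t_1$, and conjugates $u$ by $t_3$ and $u'$ by $t_1$. So a fixed pair needs $t_0\equiv t_3$ and $t_4\equiv t_1$ modulo $F$. Applying $v^{-1}$ to the first congruence gives $t_1\equiv t_2$, and applying $w^{-1}$ to the second gives $t_3\equiv t_2$. Thus the two congruences hold if and only if all five $t_i$ agree, that is, if and only if $v$ and $w$ fix $t_0$ modulo $F$. This proves (2).

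By Lemma \ref{lem:side}(1), the four sides then have $2\dim U_v^{t_0}+2\dim U_w^{t_0}$ neutral steps. Adding $2\dim V$ gives $4\dim U^{t_0}=2(\dim H^t-r)$.
\end{proof}

\section{Punctures}

We drop the index $j$, so that $\mcC$ is here the class of $c$. Let $P=LN$ be the standard parabolic subgroup whose Levi factor is the centralizer of $c$. If $\omega$ is shortest in $W_I\omega$, then $\omega^{-1}$ keeps the positive roots of $L$ positive. Comparing roots, we get
\[
U_\omega\subset N,\qquad P\cap\omega B\omega^{-1}\subset B.
\]
Call the flags in $fP/B$ \emph{adapted} to $z=fcf^{-1}$. By \eqref{eq:slice}, a flag $f'B$ is adapted to $z$ if and only if $z\in f'cNf'^{-1}$. In particular, $z$ fixes every adapted flag.

Let $b_0$ be the current flag. We can write $b_0=f\pi\omega B$ with $\pi\in P$ and a unique shortest representative $\omega$, and $\pi$ is unique up to $P\cap\omega B\omega^{-1}\subset B$. So $b_1=f\pi B$ is the only adapted flag for which the position of $(b_1,b_0)$ is a shortest representative. The new corners are $b_1$ and $b_2=z^{-1}b_0$. Since $z(b_1,b_2)=(b_1,b_0)$, the successive positions of $b_0,b_1,b_2$ are $\omega^{-1},\omega$.

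\begin{lema}\label{lem:puncture}
The elements $z\in\mcC$ that produce the corners $\bar A_0,\bar A_1,\bar A_2$ are
\[
z=h_{10}\,cu\,h_{12}^{-1},\qquad u\in N\cap V_\omega.
\]
\begin{enumerate}
\item We have $zA_2=A_0\cdot\omega^{-1}(c)$.
\item The element $z$ is fixed by $t$ if and only if $u$ lies in $V:=(N\cap V_\omega)^{t_1}$.
\item In that case, the number of neutral steps on the two sides plus $2\dim V$ equals $\dim_z\mcC^t$.
\end{enumerate}
\end{lema}

\begin{proof}
As $U_\omega\subset N$, both $h_{10}$ and $h_{12}$ lie in $f_1N$. So $\bar A_1$ is adapted to $z$ if and only if $z=h_{10}cuh_{12}^{-1}$ with $u\in N$. The remaining condition $z\bar A_2=\bar A_0$ says that $cu$ fixes $\omega B$, that is, $u\in V_\omega$. Then $zA_2=h_{10}cu\dot\omega U$, which gives (1). Lemma \ref{lem:side}(2) gives (2).

The two sides have $2\dim U_\omega^{t_1}$ neutral steps, and adding $2\dim V$ gives $2\dim N^{t_1}$. By \eqref{eq:slice}, a unique element of $N$ conjugates $c$ to $f_1^{-1}zf_1$, and by uniqueness it commutes with $t_1$. So the pair $(t,z)$ is conjugate to $(t_1,c)$. The weights of $T$ on the tangent space of $\mcC=G/L$ at $c$ are the roots of $N$ and their negatives. Hence $\dim_z\mcC^t=2\dim N^{t_1}$.
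\end{proof}

\section{Closing the polygon}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The two rules attach to $\rho\in Y$ a type and a gallery of that type. The last flag is $\mu(\rho)^{-1}B$, so the gallery is closed exactly when $\mu(\rho)\in B$. The flags depend $T$-equivariantly on $\rho$, so the gallery is $t$-fixed if $\rho\in Y^t$. Conversely, $\rho$ has a given gallery if and only if each factor separately produces its own corners.

By Lemmas \ref{lem:walks}, \ref{lem:handle} and \ref{lem:puncture}, a point $\rho\in Y^t$ with $\mu(\rho)\in B$ therefore amounts to the following data:
\begin{itemize}
\item[-] a walk $p\in\mcW$ and a point $a\in D_p^t$;
\item[-] a point $(\xi,\eta)\in(T/F)^{2g}$;
\item[-] a point of the affine space $V$ for each handle and each puncture.
\end{itemize}
The walks that occur are those for which every stay is neutral and the condition on $v,w$ in Lemma \ref{lem:handle}(2) holds at every handle. The first handle starts with $t_0=t$, and a handle satisfying the condition ends with $t_4\equiv t_0$. So the walks that occur are exactly those with $Q_p(t)=1$. The spaces $V$ depend only on $p$ and $t$, and $\rho$ is an algebraic function of the data.

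Let $A_l=\nu U$ be the last framed flag. Part (1) of Lemmas \ref{lem:handle} and \ref{lem:puncture} gives $\mu(\rho)\nu U=\theta U$, where $\theta$ is the product of the torus elements written there. So the image of $\mu(\rho)$ in $B/U=T$ is $\theta/\nu$. By Lemma \ref{lem:walks}(1), this is $\varphi_p(\xi,\eta,a)$ times a constant that depends on $p$ but not on $t$. The condition $\mu(\rho)\in c_m^{-1}U$ thus cuts out a fiber $E_p$ of $\varphi_p$ and leaves the affine coordinates free.

Let $\delta$ be the number of these coordinates. By part (3) of the three lemmas,
\[
2\delta=l_t-|S_p|+2\sum\dim V=\dim_\rho Y^t-2gr-|S_p|.\qedhere
\]
\end{proof}

\part{Motivic Mirror Symmetry}

\section{Stringy motive}

In $K_0(\mathrm{Stk}_\C)$, the classes $q$ and $q-1$ are invertible, and the quotient of a variety $X$ by a torus of rank $r$ has class $[X](q-1)^{-r}$ \cite{Ekedahl}. A bijective morphism of complex varieties preserves classes. Indeed, it is an isomorphism over a dense open subset of the target, and one concludes by noetherian induction.

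Genericity enters only through the next lemma. The argument is standard; compare \cite[Theorem 2.2.5]{HRV} and \cite[\S3.2]{GKNW}.

\begin{lema}\label{lem:smooth}
The group $T/Z$ acts on $R$ with finite stabilizers, and only finitely many of its elements have a fixed point. Each $R^t$ is smooth, and
\[
\dim_\rho R^t=\dim_\rho Y^t-r-2\dim U^t .
\]
In particular, $\MB^\mcC(G/F)$ is empty or smooth of pure dimension $d$.
\end{lema}

\begin{proof}
Suppose that $\zeta\in\g$ is fixed by all the entries of $\rho\in R$. Then $c_m$ fixes it, so it lies in the Lie algebra of $T$. Its centralizer $M$ is a Levi subgroup containing $T$, the $z_j$, and the lifts of the $x_i$ and $y_i$. Each $z_j$ is $M$-conjugate to some $c_j'\in\mcC_j\cap T$, and the relation $\mu(\rho)c_m=1$ gives $c_1'\cdots c_{m-1}'c_m\in[M,M]$. By genericity $M=G$, so $\zeta=0$. In particular, the stabilizers are finite. A torus acting on an affine variety has only finitely many distinct stabilizers, as one sees from an equivariant embedding in a representation. This proves the first sentence.

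Next, let $\zeta$ be orthogonal, for the Killing form, to the image of $d\mu\cdot\mu^{-1}$ at $\rho$. If the first factor of $\mu$ is $[x,y]$, this image contains
\[
\Ad(x)(1-\Ad y)\g\quad\text{and}\quad\Ad(xy)(1-\Ad x^{-1})\g .
\]
So $\Ad(x)^{-1}\zeta$ is fixed by $y$ and then by $x$, and therefore $x$ and $y$ fix $\zeta$. If the first factor is $z$, the image contains $(1-\Ad z)\g$, so $z$ fixes $\zeta$. In either case the first factor fixes $\zeta$, and the same argument applies to the next one. Thus all the entries fix $\zeta$, and $\zeta=0$.

So $d\mu$ is surjective along $R$. As $t$ is semisimple, $d\mu$ is also surjective on $t$-invariants at the points of $R^t$. The formula follows from $\dim\g^t=r+2\dim U^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The components of the inertia stack of $[R/(T/Z)]$ are the stacks $[K/(T/Z)]$, for $t\in T/Z$ and $K$ a component of $R^t$. Let $\tilde K\simeq U^t\times K$ be the corresponding component of $\tilde R^t$ under \eqref{eq:thick}. Conjugation by $U^t$ preserves $Y^t$. So by Lemma \ref{lem:smooth}, the contribution of $K$ to the stringy motive is
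\[
\frac{[K]}{(q-1)^r}\,q^{(d+r-\dim K)/2}=\frac{[\tilde K]}{(q-1)^r}\,q^{(d+2r-\dim_\rho Y^t)/2}\qquad\text{for any }\rho\in\tilde K .
\]
We sum over $K$ and $t$ and apply Theorem \ref{thm:fixed}. On the piece $E_p\times\C^\delta$ the last exponent equals $(d-d_p)/2-\delta$, so the factor $q^\delta$ cancels:
\[
[\MB^\mcC(G/F)]_{st}=\sum_{p\in\mcW}\ \sum_{t\in T/Z,\ Q_p(t)=1}\frac{[E_p]}{(q-1)^r}\,q^{(d-d_p)/2}.
\]
The inner sum runs over $\operatorname{Hom}(Q/Q_p,\C^\times)$, and its terms do not depend on $t$.

If $Q_p$ has infinite index, then $E_p$ is empty. Otherwise $\tilde R^t$, and hence $R^t$, would be non-empty for infinitely many $t\in T/Z$, against Lemma \ref{lem:smooth}.

If $Q_p$ has finite index, the inner sum has $[Q:Q_p]$ terms, and $Q_p^\vee$ has finite index too. Put the map that $\varphi_p$ induces on cocharacters in Smith normal form. We see that every fiber of $\varphi_p$ is a disjoint union of $[Q^\vee:Q_p^\vee]$ tori of dimension $2gr+|S_p|-r=d_p+r$. So $[E_p]=[Q^\vee:Q_p^\vee](q-1)^{d_p+r}$, and the formula follows.
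\end{proof}

\section{Duality}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The center $Z^*$ of ${}^L\tilde G$ is the quotient of the character lattice of $T$ by $Q$. The cocharacter lattice of ${}^L\tilde G/(Z/F)^*$ is the preimage of $(Z/F)^*$. It consists of the characters of $T$ that are trivial on $F$, so it is $\Lambda$. Hence the root datum of this group is obtained from that of $G/F$ by exchanging $\Lambda$ with $\Lambda^\vee$ and roots with coroots.

The two groups have the same Weyl group, simple reflections and sets $I_j$, and we choose the same reduced words for both. Then $\mcW$, $d_p$ and $d$ are the same on the two sides, while $Q_p\subset Q$ and $Q_p^\vee\subset Q^\vee$ are exchanged. So the two sums given by Theorem \ref{thm:B} agree term by term.
\end{proof}

\begin{ex}
Let $G=\SL_2$, $g=m=1$ and $W=\{1,s\}$, so that $d=2$. The type $(1,1)$ has infinite indices. Each of the other three types has one closed walk without stays. Its indices $([Q:Q_p],[Q^\vee:Q_p^\vee])$ are $(1,2)$ for $\SL_2$ and $(2,1)$ for $\PGL_2$. The type $(s,s)$ also has the walk up, stay, stay, down, with indices $(1,1)$. Both stringy motives are therefore $3\cdot 2q+(q-1)^2=q^2+4q+1$.
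\end{ex}

\end{document}
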